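# Single-scale cluster expansions at the optimal field and mass scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Lohmann's theorem on decay of correlations for perturbations of complex Gaussian lattice measures. The interaction and the sources may be as large as a fixed fraction of the mass term, which is optimal up to a constant. The covariance need not be normal, and the cutoffs need not be products over sites. As a first application we prove the clustering conjecture of Abdesselam, Procacci and Scoppola. As a second, we treat the small field integral of the Bose gas with all its cutoffs, down to chemical potentials essentially of the order of the square root of the coupling.

## 1. Previous results and what is new

Lohmann [Lo, Theorem 1] studies
$$Z(J)=\int d\mu_C(\phi)\,\chi(\phi)\,e^{V_1(\phi;J)+V_2(\phi)}$$
under the following assumptions.

- The covariance $C$ is complex symmetric and normal, has $\operatorname{Re}C^{-1}\ge\mu>0$, and decays at rate $6m$.
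- The function $\chi$ is the product of the one-site cutoffs $|\phi(x)|\le R$.
- $V_2$ is a small two-body potential with a uniformly positive definite kernel.
- The power series $V_1$ has norm at most $1$ at a field radius $r_{\rm L}\ll R$, and at most $\max(1,\mu r_{\rm L}^2/16)$ at radius $R$.

He proves that $\log Z$ is analytic and has tree decay at rate $m$. For a quartic $V_1$ of strength $\lambda$, his assumptions force $R\lesssim\lambda^{-3/8}$.

He applies this to the small field integral of [BFKT1] for the $D$-dimensional Bose gas with coupling $g$ and chemical potential $-\nu$. He drops its gradient cutoffs and needs $\nu\gtrsim g^{(1-4\epsilon_0)/(4+D)}$, where $\epsilon_0$ is a small exponent in the cutoffs. He indicates that refinements would give an exponent near $1/3$, while the expected exponent is near $1/2$. That range and the gradient cutoffs are left open [Lo, §1, Remark 2, §6.2].

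For the cumulants $u_n$ of the lattice $\lambda|\phi|^4$ model, Abdesselam, Procacci and Scoppola [APS, Conjecture 1] conjectured that, for small $\lambda$ and uniformly in $n$ and the volume,
$$\sum_{x_2,\dots,x_n}|u_n(x_1,\dots,x_n)|\le K^n\,n!\,\lambda^{n/2-1}.\tag{1}$$
They proved the bound $K_NK^nn!\lambda^N$ for $n\ge2N+2$. They also noted that the power $\lambda^{n/2-1}$ can be had at the cost of a higher power of $n!$. Lohmann obtained $K^nn!\lambda^{n/4}$ [Lo, §6.3]. Magnen and Rivasseau [MR] give a pointwise tree-decay bound with prefactor $K^nn!\lambda^{n/2-1}$ for a continuum model, but summing such a bound over positions costs another factorial. I know of no later improvement of these results.

Theorem 1 below contains Lohmann's theorem (§5.1) and adds the following.

1. **Optimal size of the interaction.** The norm of $V_1$ at radius $t$ need only be at most $\varepsilon\mu t^2$. For a quartic $V_1$ this allows $R\asymp\lambda^{-1/2}$. The statement is false with $\varepsilon$ replaced by $2$ (§5.4).
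2. **The conjecture (1) holds**, with tree decay and a bound on the error of the tree approximation (§5.2).
3. **The Bose integral is controlled for $\nu\gtrsim g^{1/2-2\epsilon_0}$**, with its gradient cutoffs. There is a logarithmic loss in low dimension (§5.3).
4. **Weaker structural assumptions.** Normality is not needed. The cutoffs may be measurable functions of several sites. The only sign condition on $V_2$ is $V_2\le0$. Any weight $e^{d(x,y)}$ with $d$ a pseudometric is allowed, including polynomial weights.

As in [Lo], item 3 concerns the small field integral and not the large field corrections to it. Polynomials of degree greater than four are treated here only with a cutoff.

## 2. The main theorem

Let $\Lambda$ be a finite set with a pseudometric $d$, into which the decay rate is absorbed. An $N$-component field on a lattice $\mathbb L$ is a scalar field on $\Lambda=\mathbb L\times\{1,\dots,N\}$.

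For a symmetric matrix put $\|v\|=\sup_x\sum_ye^{d(x,y)}|v_{xy}|$. Let $\ell(S)$ be the least length of a tree in $\Lambda$ whose vertex set contains $S$. For a power series $f=\sum_\beta f_\beta J^\beta$ in $(J_x)_{x\in\Lambda}$ and $\emptyset\ne X\subset\Lambda$, put
$$\|f\|_X=\sum_\beta|f_\beta|\,e^{\ell(X\cup\operatorname{supp}\beta)},\qquad\|f\|_x=\|f\|_{\{x\}}.$$

Let $A$ be complex symmetric with $H=\operatorname{Re}A>0$, and let $C=A^{-1}$. We identify real symmetric matrices with their quadratic forms. Let $G_C(\phi)=\det(2\pi C)^{-1/2}e^{-\phi\cdot A\phi/2}$, with the branch for which $\int G_C=1$. Define
$$Z(J)=\int_{\mathbb R^\Lambda}G_C(\phi)\chi(\phi)e^{V(\phi)}d\phi,\qquad V=V_1+V_2,$$
$$V_1=\sum_{\alpha\ne0}c_\alpha(J)\phi^\alpha,\qquad V_2=-\sum_{x,y}v_{xy}\phi_x^2\phi_y^2 .$$
The norm of $V_1$ at radius $t$ is
$$[V_1]_t=\sup_x\sum_{\alpha:\,\alpha_x>0}t^{|\alpha|}\|c_\alpha\|_{\operatorname{supp}\alpha}.$$

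**Theorem 1.** *There is an absolute constant $k$ with the following property. Let $L\ge2$, $\varepsilon=L^{-k}$, $0<\mu\le1$, $\rho\ge1/\varepsilon$ and $\rho/\sqrt\mu\le R\le\infty$. Assume:*

**(H1)** *$H\ge\mu$, $\operatorname{Re}C\ge1/L$ and $\|C\|\le L/\mu$.*

**(H2)** *$\Lambda$ is partitioned into cells $B$ with $|B|\le L/\mu$ and $e^{\operatorname{diam}B}\le L$. There are quadratic forms $E_B$ on $\mathbb R^B$ with $\max_{x\in B}\phi_x^2\le E_B(\phi)$ and $\sum_BE_B\le LH$.*

**(H3)** *$[V_1]_t\le\varepsilon\mu t^2$ for all finite $t\in[\rho,R]$.*

**(H4)** *$v$ is real symmetric, $\|v\|\le\mu^2/\rho^2$, and $V_2\le0$ on $\mathbb R^\Lambda$.*

**(H5)** *Either $\chi\equiv1$ and $R=\infty$, or $\rho^2\ge\varepsilon^{-2}\log(e/\mu)$ and $\chi=\prod_a\chi_a$ is a finite product with these properties:*

- *$\chi(\phi)=0$ unless $|\phi|_\infty\le R$.*
- *Each $\chi_a$ is a measurable function of $\phi|_{S_a}$ with $|\chi_a|\le1$.*
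- *$1\le|S_a|\le L$, $\ell(S_a)\le L$, and each point lies in $S_a$ for at most $L$ indices $a$.*
- *There are quadratic forms $Q_a\ge0$ on $\mathbb R^{S_a}$ with $\sum_aQ_a\le LH$, such that $\chi_a=1$ wherever $Q_a\le\rho^2$.*

*Then there are power series $\Gamma_x,W_x$ such that, for all complex $J$ with $|J|_\infty\le1$,*
$$Z(J)=\exp\sum_{x\in\Lambda}\big(\Gamma_x(J)+W_x(J)\big),\qquad\|\Gamma_x\|_x\le\mu\rho^2,\qquad\|W_x\|_x\le\mu .$$
*Here $\Gamma=\sum_x\Gamma_x$ is the tree approximation: the value of $-\frac12\phi\cdot A\phi+V(\phi)$ at the critical point obtained by iterating $\psi\mapsto C\nabla V(\psi)$ from $0$.*

**At fixed mass, (H2) is no restriction.** If $L\ge1/\mu$, take one-point cells and $E_{\{x\}}=\phi_x^2$. Larger cells serve only to keep $L$ bounded as $\mu\to0$.

The conclusion implies tree decay in the usual form. For $0<\kappa\le1$ put $c(\kappa)=\sup_z\sum_xe^{-\kappa d(x,z)}$. If $z\in S$, then $\ell(S\cup\{x\})\ge\kappa d(x,z)+(1-\kappa)\ell(S)$. So any series $f=\sum_xf_x$ satisfies
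$$\sup_z\sum_{\beta:\,\beta_z>0}|f_\beta|\,e^{(1-\kappa)\ell(\operatorname{supp}\beta)}\le c(\kappa)\sup_x\|f_x\|_x.\tag{2}$$

Two ideas drive the proof. First, we expand around the complex critical point, but move contours only after localizing the cutoffs. A contour that cannot be moved then comes with a large field penalty that pays for it. Second, all field factors in a cell are controlled by one local energy, while the expansion still counts individual sites. This gives a weight of order $\varepsilon\mu$ per site, which compensates $\|C\|\le L/\mu$.

## 3. Tools

### 3.1 Norms

Let $\ell_X(S)$ be the least total length of a set of edges joining every point of $S$ to $X$. Put $|f|_X=\sum_\beta|f_\beta|e^{\ell_X(\operatorname{supp}\beta)}$. This is a Banach algebra norm, with $|1|_X=1$ and $|f|_{\{x\}}=\|f\|_x$. Taking unions of edge sets gives
$$\|fg\|_X\le\|f\|_X|g|_X,\qquad\|fg\|_{X\cup Y}\le e^{d(X,Y)}\|f\|_X\|g\|_Y.\tag{3}$$
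We also have $\|f\|_x\le e^{d(x,y)}\|f\|_y$, and $|f|_X\le\|f\|_Y\le\|f\|_X$ for $Y\subset X$. All these norms dominate $\sup_{|J|_\infty\le1}|f(J)|$.

### 3.2 A counting lemma

Given a partition of $\Lambda$ into cells, two sets *touch* if they meet a common cell.

Consider finitely many *bonds* $b$, each with a support $Y_b\subset\Lambda$, a base point $x_b\in Y_b$ and a weight $\omega_b\ge0$. A set $\mathcal F$ of bonds is *connected* if its supports are connected under touching. Let $X(\mathcal F)$ be the union of these supports, and let $n_B(\mathcal F)$ be the number of bonds of $\mathcal F$ based in $B$.

**Lemma 1.** *Suppose cells have at most $n_0$ points, and $\sum_{b:\,z\in Y_b}\omega_b\le\bar\omega\le1/(2n_0)$ for all $z$. Then, for all $z$,*
$$\sum_{\mathcal F\ \mathrm{connected},\ z\in X(\mathcal F)}e^{-|X(\mathcal F)|}\prod_Bn_B(\mathcal F)!\prod_{b\in\mathcal F}\omega_b\le2\bar\omega .$$

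*Proof.* We adapt the percolation method for counting lattice animals [Ke]. Take independent exponential variables $\sigma_B$ of mean one. Put $y_b=2\omega_b\sigma_B$ when $x_b\in B$. Given $\sigma$, open each bond independently with probability $y_b/(1+y_b)$.

Consider the events "$\mathcal F$ is a connected component of the open bonds" for the $\mathcal F$ in the sum. They are disjoint. Each implies that some open bond contains $z$, so their probabilities sum to at most $2\bar\omega$.

Fix $\mathcal F$. Let $c_B$ be twice the total weight of the bonds that are based in $B$ and touch $X(\mathcal F)$. Then $c_B\le1$ and $\sum_Bc_B\le|X(\mathcal F)|$. Given $\sigma$, the event for $\mathcal F$ has probability at least $\prod_{b\in\mathcal F}y_b\prod_Be^{-c_B\sigma_B}$. The lemma follows because, for $0\le c\le1$,
$$\mathbb E[\sigma^ne^{-c\sigma}]=n!(1+c)^{-n-1}\ge n!\,2^{-n}e^{-c}.\qquad\square$$

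### 3.3 A Mayer bound that preserves stability

Let $U_Y$, for $\emptyset\ne Y\subset\Lambda$, be power series of finite norm. Put
$$U(P)=\sum_{Y\subset P}U_Y,\qquad f(P)=\sum_{\mathcal Y}\prod_{Y\in\mathcal Y}(e^{U_Y}-1).$$
Here $\mathcal Y$ runs over nonempty families of sets that have union $P$ and are connected under intersection. Then
$$e^{U(\Lambda)}=\sum_{\mathcal P}\prod_{P\in\mathcal P}f(P),\tag{4}$$
where $\mathcal P$ runs over families of pairwise disjoint nonempty sets.

**Lemma 2.** *Suppose $b_x\ge0$ and $|e^{tU(P)}|_P\le e^{t\,b(P)}$ for all $P$ and $t\in[0,1]$, where $b(P)=\sum_{x\in P}b_x$. Then*
$$\|f(P)\|_P\le e^{b(P)}{\sum_{\mathcal Y}}'\prod_{Y\in\mathcal Y}\|U_Y\|_Y .$$
*The prime restricts the sum to those families in the definition of $f(P)$ that have a system of distinct representatives.*

*Proof.* We use a differential equation in the manner of [BK]. Let $f_t(P)$ be $f(P)$ with $U$ replaced by $tU$, plus $1$ if $|P|=1$. Thus $f_t(P)$ is a sum over all connected hypergraphs on the vertex set $P$.

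Differentiating the factor belonging to $Y$ produces $U_Y$ times the sum over hypergraphs that are connected once $Y$ is added. Sorting these by their components gives
$$\partial_tf_t(P)=U(P)f_t(P)+\sum_{Y\subset P}U_Y\sum_\pi\prod_{P'\in\pi}f_t(P').$$
Here $\pi$ runs over partitions of $P$ into at least two blocks, all meeting $Y$.

Let $\mathfrak H(P)$ be the set of connected hypergraphs on $P$ which, for every $x_0\in P$, have distinct representatives avoiding $x_0$. We claim that
$$\|f_t(P)\|_P\le e^{t\,b(P)}\sum_{\mathcal Y\in\mathfrak H(P)}\prod_{Y\in\mathcal Y}t\|U_Y\|_Y .$$
For $|P|=1$ this is the hypothesis. For $|P|\ge2$ we have
$$f_t(P)=\int_0^te^{(t-s)U(P)}\sum_YU_Y\sum_\pi\prod_{P'\in\pi}f_s(P')\,ds .$$
Apply (3) and induction on $|P|$. Each resulting term is indexed by a family $\mathcal Y=\{Y\}\cup\bigcup_{P'}\mathcal Y_{P'}$ with $\mathcal Y_{P'}\in\mathfrak H(P')$.

This family belongs to $\mathfrak H(P)$. Indeed, represent $Y$ by a point $y$ in a block not containing $x_0$, and choose representatives within the blocks that avoid $x_0$ and $y$.

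The pair $(\mathcal Y,Y)$ determines the term, so each $\mathcal Y$ occurs at most $|\mathcal Y|$ times. Since $|\mathcal Y|\int_0^ts^{|\mathcal Y|-1}ds=t^{|\mathcal Y|}$, the claim follows.

Taking $t=1$ proves the lemma for $|P|\ge2$. For $|P|=1$ use $f(P)=U_P\int_0^1e^{tU_P}dt$. $\square$

### 3.4 Interpolated complex Gaussians

Let $X_1,\dots,X_n$ be disjoint, with union $S$. For a partition $\pi$ of $\{1,\dots,n\}$, obtain $C_\pi$ from $C|_{S\times S}$ by setting to zero the entries between $X_i$ and $X_j$ whenever $i,j$ lie in different blocks.

**Lemma 3.** *Assume (H1) and (H2). Every convex combination $\tilde C$ of the matrices $C_\pi$ is invertible, and $\tilde H=\operatorname{Re}\tilde C^{-1}$ has the following properties.*

*(a) If $Q=\sum_iQ_i\le H$, where $Q_i\ge0$ is a quadratic form on $\mathbb R^{X_i}$, then $Q\le\tilde H$. In particular $\tilde H\ge\mu$.*

*(b) For $u\in\mathbb R^S$ and $z\in\mathbb C^S$,*
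$$|G_{\tilde C}(u+z)|\le(L/2\pi)^{|S|/2}e^{-\frac14\tilde H(u)+\frac32L|z|^2}.$$
*Moreover $\int e^{-\tilde H(u)/8}du\le(8\pi L)^{|S|/2}$.*

*Proof.* Extend real forms to Hermitian forms. The real part of a complex symmetric matrix is its Hermitian part, so $\operatorname{Re}\langle z,Cz\rangle=H(Cz)$. Also $\operatorname{Re}\tilde C\ge1/L$. Hence $\tilde A=\tilde C^{-1}$ exists and has operator norm at most $L$.

(a) For a block $p\in\pi$, let $z_p$ be the restriction of $z$ to $\bigcup_{i\in p}X_i$. Then
$$\operatorname{Re}\langle z,C_\pi z\rangle=\sum_pH(Cz_p)\ge\sum_p\sum_{i\in p}Q_i(Cz_p)=Q(C_\pi z).$$
Convexity of $Q$ gives $\operatorname{Re}\langle z,\tilde Cz\rangle\ge Q(\tilde Cz)$. Now take $z=\tilde Au$.

(b) We have $|\det\tilde A|\le L^{|S|}$ and $\tilde H(u)=\operatorname{Re}\langle\tilde Au,\tilde C\tilde Au\rangle\ge|\tilde Au|^2/L$. Hence $|z\cdot\tilde Au|\le\frac14\tilde H(u)+L|z|^2$, which gives the first bound.

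By (H2) and (a), $u_x^2\le L\tilde H(u)$ for each $x$. Thus $(\tilde H^{-1})_{xx}\le L$. Hadamard's inequality gives $\det\tilde H^{-1}\le L^{|S|}$, and the second bound follows. $\square$

### 3.5 Two standard results

**Forest formula** ([BK], [AR]; this form is stated in [APS, §2.4]). Let $\mathcal K$ be the convex hull of the vectors $(1\{i,j\text{ in one block of }\pi\})_{i<j\le n}$, over all partitions $\pi$. If $\Psi$ is smooth near $\mathcal K$, then
$$\Psi(\mathbf 1)=\sum_{\text{forests }\mathfrak F}\int_{[0,1]^{\mathfrak F}}\Big(\prod_{ij\in\mathfrak F}\partial_{t_{ij}}\Psi\Big)(t(\mathfrak F,\sigma))\,d\sigma .$$
Here $t_{ij}(\mathfrak F,\sigma)$ is the minimum of $\sigma$ on the path from $i$ to $j$, or $0$ if there is no path. The point $t(\mathfrak F,\sigma)$ lies in $\mathcal K$.

**Polymer expansion** ([KP]; [FV, Chapter 5]). Take a symmetric reflexive incompatibility relation on the nonempty subsets of $\Lambda$. Suppose $|\zeta|\le\bar\zeta$ and, for every $S$,
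$$\sum_{S'\text{ incompatible with }S}\bar\zeta(S')e^{|S'|}\le|S|.$$
Then
$$\sum_{\mathcal S\text{ compatible}}\prod_{S\in\mathcal S}\zeta(S)=\exp\sum_{n\ge1}\frac1{n!}\sum_{S_1,\dots,S_n}\varphi(S_1,\dots,S_n)\prod_i\zeta(S_i).\tag{5}$$
The Ursell coefficient $\varphi$ vanishes unless the incompatibility graph is connected. For each $S_1$,
$$\sum_{n\ge1}\frac1{(n-1)!}\sum_{S_2,\dots,S_n}|\varphi(S_1,\dots,S_n)|\prod_{i\ge2}\bar\zeta(S_i)\le e^{|S_1|}.\tag{6}$$

## 4. Proof of Theorem 1

Fix the constants
$$\delta=\frac1{192L},\quad K_0=8e^3L^2,\quad M=e^2LK_0,\quad\theta=\frac{\delta^2}{4eM},\quad\gamma=\frac\mu{16L},$$
$$\eta=2L\varepsilon,\qquad r=\eta\rho,\qquad R_0=\rho/\sqrt\mu .$$
We will impose finitely many conditions of the form $\varepsilon\le cL^{-j}$, with absolute $c,j>0$. They all hold when $k$ is large.

### Step 1. The critical point

We solve the critical point equation in a space of power series, as in [BFKT2]. Consider the ball $\max_x\|\psi_x\|_x\le r$, and note that $r\le\rho/2$. Use (3), (H3) at $t=\rho$, and the inequalities $n2^{1-n}\le1$ and $n(n-1)2^{2-n}\le3$. On the ball they give
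$$\|\partial_xV(\psi)\|_x\le\varepsilon\mu\rho+4\|v\|r^3\le2\varepsilon\mu\rho=\mu r/L .$$
They also show that $\nabla V$ has Lipschitz constant at most $3\varepsilon\mu+12\|v\|r^2\le4\varepsilon\mu$.

By (H1), $\psi\mapsto C\nabla V(\psi)$ is a contraction of the ball into itself. Let $\psi$ be its fixed point. The critical value is $\Gamma=V(\psi)-\frac12\psi\cdot\nabla V(\psi)$. Assign each monomial $\phi^\alpha$ of $V$ to a point of $\operatorname{supp}\alpha$. This gives $\Gamma=\sum_x\Gamma_x$ with
$$\|\Gamma_x\|_x\le[V_1]_\rho+\|v\|r^4+\mu r^2/(2L)\le\mu\rho^2 .$$

For a monomial $F$ put $(\mathsf TF)(\phi)=F(\phi)-F(\psi)-\nabla F(\psi)\cdot(\phi-\psi)$. Let $\bar\phi_x=\phi_x1\{|\phi_x|\le R\}$. Define $U_Y=U^1_Y+U^2_Y$ by
$$U^1_Y=\sum_{\operatorname{supp}\alpha=Y}c_\alpha\,(\mathsf T\phi^\alpha)(\bar\phi),\qquad U^2_Y=-\sum_{(x,y):\,\{x,y\}=Y}v_{xy}\,\mathsf T(\phi_x^2\phi_y^2)(\phi).$$
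We have $\bar\phi=\phi$ wherever $\chi\ne0$, and $A\psi=\nabla V(\psi)$. Therefore
$$Z=e^\Gamma\int G_C(\phi-\psi)\,\chi(\phi)\,e^{U(\Lambda)}\,d\phi .\tag{7}$$

### Step 2. Estimates on deformed contours

Let $\vartheta:\mathbb R\to[0,1]$ equal $1$ for $|u|\le R_0/4$, vanish for $|u|\ge R_0/2$, and be linear in between. For $\Omega\subset\Lambda$, the *$\Omega$-contour* is parametrized by real $u$ as
$$\phi_x=u_x\quad(x\in\Omega),\qquad\phi_x=u_x+\vartheta(u_x)\psi_x\quad(x\notin\Omega).$$
Each $U_Y$ extends holomorphically in each variable to $|\phi_x|<R_0$, and the deformation takes place inside that disc. On the contour, $\bar\phi_x=\phi_x1\{|u_x|\le R\}$. Put
$$\Omega^*=\Omega\cup\{x:|u_x|>R_0/4\},\qquad s_x=|u_x|+r1_{\Omega^*}(x),$$
$$p_x=1+\mu s_x^2,\qquad\theta_x=\min(1,\theta p_x),\qquad\theta_Y=\prod_{x\in Y}\theta_x .$$
Write $w=\phi-\psi=u-m$. Then $\|m_x\|_x\le r1_{\Omega^*}(x)$ and $\|w_x\|_x\le s_x$.

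**Lemma 4.** *On every such contour the following hold.*

*(a) $|e^{tU(P)}|_P\le\exp\big(t\delta\mu\sum_{x\in P}s_x^2\big)$ for all $P$ and $t\in[0,1]$.*

*(b) There are numbers $\omega_{Y,x}\ge0$, independent of $u$ and $\Omega$, such that for every $y\in Y$ and every $z$,*
$$\|U_Y\|_Y\le p_y\theta_Y\sum_{x\in Y}\omega_{Y,x}s_x^2,\qquad\sum_{Y\ni z}\sum_{x\in Y}\omega_{Y,x}\le5\varepsilon\mu\theta^{-2}.$$

*Proof.* **The part $U^1$.** Write $\phi^\alpha=\phi_{x_1}\cdots\phi_{x_n}$ in a fixed order, and put $\bar w=\bar\phi-\psi$. Telescoping twice gives
$$(\mathsf T\phi^\alpha)(\bar\phi)=\sum_{i<j}\bar w_{x_i}\bar w_{x_j}\prod_{l<j,\ l\ne i}\psi_{x_l}\prod_{l>j}\bar\phi_{x_l}.$$
This vanishes for $n=1$. If $R=\infty$, then (H3) forces $n\le2$, and we read $R^0=1$ below.

We have $\|\bar w_x\|_x\le s_x$ and $\|\psi_x\|_x\le\theta_xR/2$. We also have $\|\bar\phi_x\|_x\le R$ and $\|\bar\phi_x\|_x\le s_x+r\le(\rho^{-1}+\eta)p_xR$. Hence $\|\bar\phi_x\|_x\le\theta_xR$.

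Since $\sum_{1\le i<j}2^{2-j}=4$, there is a probability vector $\pi_\alpha$ on $Y=\operatorname{supp}\alpha$, depending only on $\alpha$, such that
$$|(\mathsf T\phi^\alpha)(\bar\phi)|_Y\le4R^{n-2}\min(1,\theta^{-2}\theta_Y)\sum_{x\in Y}\pi_{\alpha,x}s_x^2 .$$
By (H3), $\sum_{\alpha_z>0,\,|\alpha|\ge2}R^{|\alpha|-2}\|c_\alpha\|_{\operatorname{supp}\alpha}\le\varepsilon\mu$. So $U^1$ contributes at most $4\varepsilon\mu\theta^{-2}$ to the sum in (b), and
$$|U^1(P)|_P\le4\varepsilon\mu\sum_{x\in P}s_x^2.\tag{8}$$

**The part $U^2$ in (b).** Expanding $(\psi_x+w_x)^2(\psi_y+w_y)^2$ gives
$$|\mathsf T(\phi_x^2\phi_y^2)|_{\{x,y\}}\le3s_x^2s_y^2+4r^2(s_x^2+s_y^2)\le(3/\mu+4r^2)\min(p_x,p_y)(s_x^2+s_y^2).$$
Here $\theta_Y\ge\theta^2$. The contribution to the sum in (b) is therefore at most
$$4\|v\|(3/\mu+4r^2)\theta^{-2}\le(12\rho^{-2}+16\eta^2)\mu\theta^{-2}\le\varepsilon\mu\theta^{-2}.$$
This proves (b).

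**The part $U^2$ in (a).** Restrict all vectors and $v$ to $P$, and take products of vectors pointwise. Put $\mathsf V=u^2\cdot vu^2\ge0$ and $g=2\psi w+w^2-u^2$. Then $|g_x|_P\le4rs_x$, and direct expansion gives
$$U^2(P)+\mathsf V=-2g\cdot vu^2-g\cdot vg-2\psi^2\cdot vw^2 .$$
Consequently
$$|U^2(P)+\mathsf V|_P\le8r\sum_xs_x|(vu^2)_x|+18r^2\|v\|\sum_xs_x^2 .$$

Let $y_x=4r|u_x|\operatorname{sgn}(vu^2)_x$ if $|u_x|\ge4r$, and $y_x=0$ otherwise. The vector $u^2-y$ is nonnegative, so (H4) gives $(u^2-y)\cdot v(u^2-y)\ge0$. Hence
$$8r\sum_{|u_x|\ge4r}|u_x|\,|(vu^2)_x|\le\mathsf V+16r^2\|v\|\,|u|^2 .$$
Also $s_x\le|u_x|1\{|u_x|\ge4r\}+5r$ and $\sum_x|(vu^2)_x|\le\|v\|\,|u|^2$. Together these yield
$$|U^2(P)+\mathsf V|_P\le\mathsf V+74\eta^2\mu\sum_xs_x^2 .$$
Finally, $|e^{tU(P)}|_P\le\exp(-t\mathsf V+t|U(P)+\mathsf V|_P)$. With (8) and $4\varepsilon+74\eta^2\le\delta$, this proves (a). $\square$

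### Step 3. Localizing the interaction and the cutoffs

Insert (4) and $\chi=\sum_I\prod_{a\in I}(\chi_a-1)$ into (7). Call a pair $\xi=(\mathcal P,I)\neq(\emptyset,\emptyset)$ a *cluster* if the sets $P\in\mathcal P$ and $S_a$, $a\in I$, are connected under touching for the cells of (H2). Let $X_\xi$ be the union of these sets, and put
$$\Omega_\xi=\bigcup_{a\in I}S_a,\qquad F_\xi=\prod_{P\in\mathcal P}f(P)\prod_{a\in I}(\chi_a-1).$$
Then $\chi e^{U(\Lambda)}$ is the sum of $\prod_iF_{\xi_i}$ over all families of mutually non-touching clusters.

Fix $\xi$ and write $X=X_\xi$. Let $E_B^X(u)$ be the minimum of $E_B(\phi)$ subject to $\phi=u$ on $B\cap X$. This is a quadratic form in $u|_{B\cap X}$, and it dominates $u_x^2$ for $x\in B\cap X$. Define a quadratic form on $\mathbb R^X$ by
$$\mathcal Q_\xi(u)=\mu\sum_{x\in X}u_x^2+\sum_BE_B^X(u)+\sum_{a\in I}Q_a(u).$$
For mutually non-touching clusters,
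$$\sum_i\mathcal Q_{\xi_i}\le(1+2L)H\le3LH.\tag{9}$$

We now work on the $\Omega_\xi$-contour, at a point where $F_\xi\ne0$. There $Q_a(u)>\rho^2$ for all $a\in I$. Hence
$$\rho^2|\Omega^*\cap X|\le L\sum_{a\in I}Q_a(u)+16\mu\sum_{x\in X}u_x^2\le16L\mathcal Q_\xi(u).\tag{10}$$
Put $q_B=\max_{x\in B\cap X}s_x^2$, with $q_B=0$ if $B\cap X=\emptyset$. By (10),
$$\mu\sum_{x\in X}s_x^2+\sum_Bq_B\le2\mathcal Q_\xi+4r^2|\Omega^*\cap X|\le3\mathcal Q_\xi.\tag{11}$$

By (3) and the bounds on $\operatorname{diam}B$ and $\ell(S_a)$,
$$\|F_\xi\|_X\le\prod_{P\in\mathcal P}L\|f(P)\|_P\ \prod_{a\in I}2Le^Le^{\delta(Q_a(u)-\rho^2)} .$$
Apply Lemmas 2 and 4 to $f(P)$, taking $y$ in Lemma 4(b) to be the representative of $Y$. The representatives are distinct, and all $\theta_x\le1$. Therefore
$$\|f(P)\|_P\le\prod_{x\in P}\big(\theta p_x^2e^{\delta\mu s_x^2}\big)\ {\sum_{\mathcal Y}}'\prod_{Y\in\mathcal Y}\sum_{x\in Y}\omega_{Y,x}s_x^2 .$$
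We bound the polynomial factors using
$$\theta p_x^2\le4\theta\delta^{-2}e^{\delta\mu s_x^2}=(eM)^{-1}e^{\delta\mu s_x^2},\qquad q_B^n\le n!\,\delta^{-n}e^{\delta q_B}.$$

To record the result, introduce two kinds of bonds.

- An *interaction bond* $(Y,x)$ has support $Y$, base point $x$ and weight $L\omega_{Y,x}/\delta$.
- A *cutoff bond* $a$ has support $S_a$, any fixed base point, and weight $2L(e^2M)^Le^{-\delta\rho^2}$.

The second weight includes a factor $(eM)^L$. This lets us extract $(eM)^{-1}$ also at points of $X$ not covered by $\mathcal P$. Using (11), we obtain
$$\|F_\xi\|_X\le\Phi(\xi)e^{7\delta\mathcal Q_\xi(u)},\qquad\Phi(\xi)=(eM)^{-|X|}\sum_{\mathcal F}\prod_Bn_B(\mathcal F)!\prod_{b\in\mathcal F}\omega_b.\tag{12}$$
Here $\mathcal F$ consists of the cutoff bonds in $I$, together with interaction bonds whose components under intersection have the sets $P\in\mathcal P$ as their unions. Each such $\mathcal F$ is connected, has $X(\mathcal F)=X$, and determines $\xi$.

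The total weight of the bonds containing a given point is at most
$$\frac{5L\varepsilon\mu}{\delta\theta^2}+2L^2(e^2M)^Le^{-\delta\rho^2}.$$
The second term occurs only if there are cutoffs, and then (H5) gives $e^{-\delta\rho^2}\le\mu e^{-\delta/\varepsilon^2}$. So the total weight is at most $\gamma/8$ when $k$ is large. Lemma 1 with $n_0=L/\mu$ gives
$$\sup_z\sum_{\xi:\,z\in X_\xi}M^{|X_\xi|}\Phi(\xi)\le\gamma/4.\tag{13}$$

### Step 4. Decoupling the Gaussian

We derive the identities of this step for numerical $J$ with $|J|_\infty\le1$. The norm bounds then show that their terms are absolutely convergent power series.

By Lemmas 2 and 4, $F_\xi=O(e^{\mu|u|^2/4})$ on every contour, where $u\in\mathbb R^{X_\xi}$. Since $\tilde H\ge\mu$ in Lemma 3, all integrals below converge absolutely and may be differentiated in the covariance.

Fix mutually non-touching clusters $\xi_1,\dots,\xi_n$, and put $S=\bigcup_iX_{\xi_i}$. Integrating out the variables outside $S$ replaces $C$ by $C|_{S\times S}$. Multiply the entries between $X_{\xi_i}$ and $X_{\xi_j}$ by $t_{ij}$, for $i\ne j$, and call the result $C_t$. By Fourier transformation,
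$$\partial_{t_{ij}}G_{C_t}=\sum_{x\in X_{\xi_i},\,y\in X_{\xi_j}}C_{xy}\,\partial_x\partial_yG_{C_t}.$$
Apply the forest formula. Each term factorizes over the trees of the forest, so
$$e^{-\Gamma}Z=\sum_{\mathcal S\text{ mutually non-touching}}\ \prod_{S\in\mathcal S}\zeta(S),\tag{14}$$
where
$$\zeta(S)=\sum_{\{\xi_i\}}\sum_{\mathcal T}\prod_{\{x,y\}\in\mathcal T}C_{xy}\int_{[0,1]^{\mathcal T}}d\sigma\int_{\mathbb R^S}(\partial^{\deg}G_{\tilde C})(\phi-\psi)\prod_iF_{\xi_i}(\phi)\,d\phi .$$
The first sum is over families of $n\ge1$ mutually non-touching clusters with union $S$. The second is over sets $\mathcal T$ of $n-1$ pairs of points that join the sets $X_{\xi_i}$ into a tree. The multi-index $\deg$ records the degrees of the points in $\mathcal T$. The matrix $\tilde C=C_{t(\mathcal T,\sigma)}$ is of the type treated in Lemma 3.

Put $\Omega=\bigcup_i\Omega_{\xi_i}$. No cutoff factor in the integrand depends on a variable outside $\Omega$. By Cauchy's theorem, applied one variable at a time, we may therefore move to the $\Omega$-contour. The Jacobian $\prod_{x\in S\setminus\Omega}(1+\vartheta'(u_x)\psi_x)$ has $|\cdot|_S$-norm at most $2^{|S|}$.

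The Gaussian factor becomes $(\partial^{\deg}G_{\tilde C})(u-m)$. Expand it in a Taylor series in $m$, and use Cauchy's estimate with radius $2r$ in the variables of $\Omega^*$. Bound the $2(n-1)\le2|S|$ derivatives by Cauchy's estimate with radius $L^{-1/2}$. This gives
$$|(\partial^{\deg}G_{\tilde C})(u-m)|_S\le(2L)^{|S|}\prod_x\deg(x)!\ \sup_z|G_{\tilde C}(u+z)|,$$
where the supremum is over $|z_x|\le L^{-1/2}+2r1_{\Omega^*}(x)$. Wherever the integrand is nonzero, (10) gives, for these $z$,
$$\tfrac32L|z|^2\le3|S|+12Lr^2|\Omega^*\cap S|\le3|S|+\delta\sum_i\mathcal Q_{\xi_i}(u).$$
By (9) and Lemma 3(a),
$$8\delta\sum_i\mathcal Q_{\xi_i}\le24\delta L\tilde H=\tilde H/8 .$$
Combining (3), (12) and Lemma 3(b), and integrating over $u$, we obtain
$$\|\zeta(S)\|_S\le K_0^{|S|}\sum_{\{\xi_i\}}\prod_i\Phi(\xi_i)\sum_{\mathcal T}\prod_{\{x,y\}\in\mathcal T}|C_{xy}|e^{d(x,y)}\prod_x\deg(x)!.\tag{15}$$
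The constant per site is $2\cdot2L\cdot e^3\cdot(L/2\pi)^{1/2}(8\pi L)^{1/2}=K_0$.

### Step 5. Summation

Orient each tree $\mathcal T$ away from one of its clusters. Each point then has at most one incoming edge. If $x$ has $n_x$ outgoing edges, it follows that $\deg(x)!\le2^{n_x}n_x!$.

Apply Lemma 1 again, now with one-point cells and the following bonds.

- Each cluster $\xi$ is a bond with support $X_\xi$, any fixed base point, and weight $\gamma^{-1}M^{|X_\xi|}\Phi(\xi)$.
- Each ordered pair $(x,y)$ with $x\ne y$ is a bond with support $\{x,y\}$, base point $x$ and weight $2\gamma|C_{xy}|e^{d(x,y)}$.

By (13) and (H1), the total weight at a point is at most $\frac14+4\gamma\|C\|\le\frac12$. Distinct terms of (15) give distinct connected sets of bonds. Each term has one more cluster than edges, which leaves an overall factor $\gamma$. Since $L(eK_0)^{|S|}\le(M/e)^{|S|}$, Lemma 1 yields
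$$\sup_z\sum_{S\ni z}e^{|S|}\bar\zeta(S)\le\gamma,\qquad\text{where }\bar\zeta(S)=L\|\zeta(S)\|_S.\tag{16}$$

The cells meeting $S$ contain at most $|S|L/\mu$ points. So (16) implies the hypothesis of the polymer expansion, with touching as the incompatibility relation.

Order $\Lambda$, and let $W_x$ be the part of the exponent in (5) with $\min S_1=x$. If $\varphi(S_1,\dots,S_n)\ne0$, then (3) and (H2) give $\|\prod_i\zeta(S_i)\|_x\le\prod_i\bar\zeta(S_i)$. By (6) and (16),
$$\|W_x\|_x\le\sum_{S_1\ni x}\bar\zeta(S_1)e^{|S_1|}\le\gamma\le\mu .$$
Together with (14) and Step 1, this proves Theorem 1. $\blacksquare$

## 5. Consequences

### 5.1 Lohmann's theorem is a special case

We use the notation of [Lo, Theorem 1], with a real two-body kernel as in his models. Put $m'=\min(m,m_V)$, and let $d$ be $2m+m'$ times his metric. Take $\mu=\min(1,\lambda_{\min}(H))$, and choose $L\ge\max(2,N,1/\mu)$ so that (H1) holds. This choice depends on $\lambda_{\min}(\operatorname{Re}C)$, as do his thresholds [Lo, §5.2.2]. Fix a sufficiently large constant $\rho$.

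Hypothesis (H2) holds with one-point cells. Hypothesis (H4) holds for small $\mathfrak v_2$, since $\|v\|\le N\mathfrak v_2$. Hypothesis (H5) holds for large $R$, with $Q_x=\mu|\phi(x)|^2$.

Rescale the sources to radius $1$ and move his linear source term into $V_1$. Remove $V_1(0;J)$, which only adds a series of norm at most $1$ to $\log Z$. For small $\mathfrak v_1,\mathfrak v_2$, his assumptions give
$$[V_1]_\rho\le1+\rho,\qquad[V_1]_R\le\max\big(1,\lambda_{\min}(H)r_{\rm L}^2/16\big)+R .$$
So (H3) holds at both endpoints when $\rho$, $R$ and $R/r_{\rm L}$ are large. It holds in between because $t\mapsto t^{-2}[V_1]_t$ is convex. If $R=\infty$, only the linear source term is present, and (H3) is immediate.

A minimal spanning tree of $S$ has length at most $2\ell(S)$. Therefore Theorem 1 and (2), with $\kappa=m'/(2m+m')$, bound his norm $\|\log Z\|_{\lambda_J,m}$ uniformly in the volume.

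### 5.2 The Abdesselam–Procacci–Scoppola conjecture

**Corollary 2.** *Assume (H1) with $L\ge\max(2,1/\mu)$. Let $v$ be real symmetric, with $\|v\|\le1$ and $\phi^2\cdot v\phi^2\ge0$ for all real $\phi$. If $0<\lambda\le(\varepsilon\mu)^2$, then*
$$\int G_C(\phi)\,e^{-\lambda\phi^2\cdot v\phi^2+j\cdot\phi}\,d\phi\ne0\qquad\text{for complex $j$ with }|j|_\infty\le j_0:=\varepsilon\mu^2\lambda^{-1/2}.$$
*Let $u_n$ be the derivatives of its logarithm at $j=0$, and let $u_n^{\rm tree}$ be those of the tree approximation. Put $K=(\varepsilon\mu^2)^{-1}$. For all $n\ge1$, $x_1\in\Lambda$ and $0<\kappa\le1$,*
$$\sum_{x_2,\dots,x_n}e^{(1-\kappa)\ell(\{x_1,\dots,x_n\})}|u_n|\le2c(\kappa)K^n\,n!\,\lambda^{n/2-1},$$
$$\sum_{x_2,\dots,x_n}e^{(1-\kappa)\ell(\{x_1,\dots,x_n\})}|u_n-u_n^{\rm tree}|\le c(\kappa)K^n\,n!\,\lambda^{n/2}.$$
*In particular, Conjecture 1 of [APS] is true.*

*Proof.* Apply Theorem 1 with $\chi\equiv1$, $R=\infty$, $\rho=\mu\lambda^{-1/2}$ and $V_1=j_0J\cdot\phi$. Then $[V_1]_t=\varepsilon\mu\rho t$ and $\|\lambda v\|\le\mu^2/\rho^2$, so the hypotheses hold.

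If $(x_1,\dots,x_n)$ has multi-index $\beta$, the coefficient of $J^\beta$ in $\log Z$ is $j_0^nu_n(x_1,\dots,x_n)/\beta!$. There are $n!/\beta!$ such tuples. Both bounds now follow from (2), applied to $\sum_x(\Gamma_x+W_x)$ and to $\sum_xW_x$, because $\mu\rho^2+\mu\le2/\lambda$.

The model of [APS] has Hamiltonian
$$\sum_{x,y}\mathsf J(x-y)\phi(x)^*\phi(y)+\frac\lambda4\sum_x|\phi(x)|^4$$
on a finite subset of $\mathbb Z^D$. The kernel $\mathsf J$ is Hermitian and has finite range, and $\mathsf J_{\ne}:=\sum_{x\ne0}|\mathsf J(x)|<\mathsf J(0)$.

In real components, $\|v\|=1/2$, and $A$ is real with spectrum in $[2(\mathsf J(0)-\mathsf J_{\ne}),\,2(\mathsf J(0)+\mathsf J_{\ne})]$. Choose $m>0$ with $\sum_{x\ne0}e^{m|x|}|\mathsf J(x)|<\mathsf J(0)$, and put $d(x,y)=m|x-y|$. The Neumann series bounds $\|C\|$ uniformly in the volume. So (H1) holds with constants independent of the volume, and $c(1)$ is uniformly bounded.

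A cumulant of $\phi,\phi^*$ is a sum of $2^n$ cumulants of real components with coefficients of modulus one. This proves (1). $\square$

### 5.3 The Bose gas at small chemical potential

We recall the integral of [Lo, §1.1]. Fix a time step $\tau>0$ and an exponent $0<\epsilon_0<1/8$. Let $\mathbb L=\mathbb Z/N_0\mathbb Z\times(\mathbb Z/N_1\mathbb Z)^D$, where $N_0\tau$ is the inverse temperature.

Let $h$ be the periodization of a fixed real, even, exponentially decaying kernel with $\hat h(p)\ge c|p|^2$ on $[-\pi,\pi]^D$. Let $T$ be $e^{-\tau(h+\nu)}$ composed with the unit time shift. Put
$$Z_{\rm B}(j,j^*)=\int_{\mathbb C^{\mathbb L}}\chi(\phi)\,e^{-\phi^*\cdot(1-T)\phi+\mathcal V(\phi)+j^*\cdot\phi+j\cdot\phi^*}d\phi .$$
The function $\chi$ imposes all three small field conditions at every site:
$$|\phi(x)|\le R:=g^{-1/4-\epsilon_0},\qquad|\partial_0\phi(x)|\le g^{-\epsilon_0},\qquad|\nabla\phi(x)|\le\tau^{-1/2}g^{-\epsilon_0}.$$
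The interaction is any series
$$\mathcal V=\sum_{x_0}\sum_{n\ge2}\sum_{\mathbf x_1,\dots,\mathbf x_{2n}}w_n(\mathbf x_1,\dots,\mathbf x_{2n})\prod_{i=1}^n\phi(x_0,\mathbf x_i)^*\phi(x_0+1,\mathbf x_{n+i})$$
such that, for fixed $\mathsf m,c_0>0$,
$$\sum_n(2R)^{2n}\sup_{\mathbf x_1}\sum_{\mathbf x_2,\dots,\mathbf x_{2n}}e^{2\mathsf m\,d_{\rm t}(\mathbf x_1,\dots,\mathbf x_{2n})}|w_n|\le c_0\,g^{-4\epsilon_0}.\tag{17}$$
Here $d_{\rm t}$ is the minimal spanning tree length in the torus distance. The interaction of [BFKT1] has this form and satisfies (17), with $g=\tau\mathfrak v$; see [Lo, §§1.1 and 6.2].

**Corollary 3.** *There are $K,m_0,g_0>0$, depending only on the fixed data, with the following property. Let $0<g\le g_0$ and $\nu\le1$. Assume one of:*

*(a) $\nu\ge Kg^{1/2-2\epsilon_0}$, and at least three of the $D+1$ periods of $\mathbb L$ are at least $\nu^{-1/3}$;*

*(b) $\nu\ge g^{1/2-2\epsilon_0}|\log g|^K$, and at least two of the periods are at least $\nu^{-1/2}$.*

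*Then $Z_{\rm B}\ne0$ for $|j|_\infty,|j^*|_\infty\le\nu$. For the metric $d(x,y)=m_0(\nu|x_0-y_0|+\sqrt\nu\,|\mathbf x-\mathbf y|)$, all truncated correlations satisfy*
$$\sup_{x_1}\sum_{x_2,\dots,x_n}e^{\ell(\{x_1,\dots,x_n\})/2}|u_n|\le K\,n!\,\nu^{-n-D/2}g^{-2\epsilon_0}.$$

For $D\ge3$, case (a) applies at every inverse temperature $N_0\tau$ once the spatial volume is large.

*Proof.* Below, $c$ and $K'$ denote positive constants depending only on the fixed data. Write $\phi=\phi_1+i\phi_2$ and $\mathsf M=1-T$. The matrix of the quadratic form is
$$A=(\mathsf M+\mathsf M^{\top})\otimes1+(\mathsf M-\mathsf M^{\top})\otimes\begin{pmatrix}0&i\\-i&0\end{pmatrix}.$$
A constant unitary matrix acting on the two components conjugates $A$ to $2\mathsf M\oplus2\mathsf M^\top$.

**(H1).** Since $T$ is a contraction, $\operatorname{Re}\langle\mathsf My,y\rangle\ge\frac12|\mathsf My|^2$. Hence $\operatorname{Re}C\ge1/4$.

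The Hermitian part of $\mathsf M$ has symbol $(1-E)+E(1-\cos p_0)$, where $E=e^{-\tau(\hat h(p)+\nu)}\in[c,1)$. Therefore
$$H(\phi)\ge c\big(\nu|\phi|^2+|\partial_0\phi|^2+|\nabla\phi|^2\big).\tag{18}$$
Take $\mu=c\nu\le1$ with this constant $c$.

For small real vectors $b$ we have $\operatorname{Re}\hat h(p+ib)\ge\hat h(p)-K'|b|^2$. Shifting the Fourier integral on $\mathbb Z^D$ gives, for some $b_0>0$,
$$|e^{-th}(\mathbf x)|\le K'(1+t)^{-D/2}e^{K'b^2t-b|\mathbf x|},\qquad0\le b\le2b_0 .$$
For $m_0\le b_0$, choose $b=m_0\sqrt\nu+b_0(1+t)^{-1/2}$. Then
$$\sum_{\mathbf x}e^{m_0\sqrt\nu|\mathbf x|}|e^{-th}(\mathbf x)|\le K'e^{K'm_0^2\nu t},$$
and periodization preserves this bound. For small $m_0$, the weighted row and column sums of $T^n$ are therefore at most $K'e^{-n\nu\tau/2}$. Summing over $n$ gives $\|C\|\le K'/\nu$.

**(H2).** Let $q=3$ in case (a) and $q=2$ in case (b). Put $l=\lceil\nu^{-1/q}\rceil$. Cut each of $q$ long directions into intervals with lengths in $[l,2l)$. The cells are the resulting $q$-dimensional boxes, with both field components. They have at most $K'/\nu$ points and bounded $d$-diameter.

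Let $\Delta_B$ be the Neumann Laplacian of such a box. Its normalized eigenfunctions are products of cosines, indexed by integer vectors $\mathbf n$ and bounded by $K'l^{-q/2}$. The corresponding eigenvalues of $-\Delta_B$ are at least $c|\mathbf n|^2/l^2$. Thus
$$\kappa_B:=\max_x(\nu-\Delta_B)^{-1}_{xx}\le K'l^{-q}\Big(\nu^{-1}+l^2\sum_{0<|\mathbf n|_\infty<2l}|\mathbf n|^{-2}\Big).$$
This is at most $K'$ for $q=3$, and at most $K'\log(2/\nu)$ for $q=2$.

By Cauchy–Schwarz, $E_B=\kappa_B(\nu-\Delta_B)$ dominates $\phi_x^2$ for each $x\in B$. By (18), hypotheses (H1) and (H2) hold with $L=K'$ in case (a), and with $L=K'|\log g|$ in case (b).

**(H5).** Take $\rho=g^{-\epsilon_0}$. For small $g$ we have $\rho^2\ge\varepsilon^{-2}\log(e/\mu)$. We also have $\mu\ge g^{1/2}$, so $R\ge\rho/\sqrt\mu$. For the three cutoffs at $x$ use the forms
$$\mu|\phi(x)|^2,\qquad|\partial_0\phi(x)|^2,\qquad\tau|\nabla\phi(x)|^2 .$$
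Their supports have bounded size, length and overlap. By (18), their sum over $x$ is at most $K'H$.

**(H3) and (H4).** Take $V_2=0$ and $V_1=\mathcal V+2\nu J\cdot(\phi_1,\phi_2)$. Expanding $\mathcal V$ in real components costs $2^{2n}$, which (17) absorbs.

If $2m_0\le\mathsf m$, the support of a monomial has $\ell\le m_0+\mathsf md_{\rm t}$. The unused factor $e^{-\mathsf md_{\rm t}}$ in (17) pays for the sum over $\mathbf x_1$, given one point of the support. Hence $[\mathcal V]_R\le K'g^{-4\epsilon_0}$. For $\rho\le t\le R$ it follows that
$$[V_1]_t\le\big(K'g^{1/2-2\epsilon_0}+2\nu/\rho\big)t^2\le\varepsilon\mu t^2 .$$
The last inequality holds in both cases when $K$ is large and $g_0$ is small.

Theorem 1 now applies. Its source polydisc contains all $j,j^*$ with $|j|_\infty,|j^*|_\infty\le\nu$. The correlation bound follows as in Corollary 2, from (2) and $c(1/2)\le K'\nu^{-1-D/2}$. $\square$

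Take the same covariance and the periods of case (a), with no cutoff and $\rho=1/\varepsilon$. Theorem 1 then also covers every two-body potential $V_2\le0$ as soon as $\nu\ge K\|v\|^{1/2}$.

### 5.4 Optimality

**Proposition 4.** *(i) Theorem 1 is false if $\varepsilon$ is replaced by $2$ in (H3). (ii) The zero-free radius $j_0\asymp\lambda^{-1/2}$ in Corollary 2 has the optimal order in $\lambda$.*

*Proof.* (i) On a fixed discrete torus take $A=\mu-\Delta$, $V_2=0$, $\chi=1\{|\phi|_\infty\le R\}$ and $V_1=z\mu R^{-2}\sum_x\phi_x^4$. Then $[V_1]_t\le|z|\mu t^2$ for $t\le R$.

Suppose $Z$ has no zero in $|z|<2$ along a sequence $R\to\infty$. The functions $(\mu R^2|\Lambda|)^{-1}\log Z$ have real part at most $2$, and they tend to $0$ at $z=0$. By the Borel–Carathéodory and Montel theorems, a subsequence has a holomorphic limit. For real $z$, Laplace's method identifies this limit as
$$\frac1{\mu|\Lambda|}\max_{|\phi|_\infty\le1}\Big(-\tfrac12\phi\cdot A\phi+z\mu\sum_x\phi_x^4\Big).$$
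This vanishes for $z\le0$. At $z=1$ it is at least $1/2$, as the constant field shows. That contradicts the identity theorem.

(ii) Take one site and $Z(j)=\int e^{-\phi^2/2-\lambda\phi^4+j\phi}d\phi$. Suppose there is no zero in $|j|<K\lambda^{-1/2}$ along a sequence $\lambda\to0$. Apply the same argument to $\lambda\log Z(\lambda^{-1/2}z)$. It shows that $\max_{y\in\mathbb R}(zy-y^2/2-y^4)$ extends holomorphically from real $z$ to $|z|<K$.

The derivative $y(z)$ of this extension solves $y+4y^3=z$. If this held for every $K$, then $y$ would be entire and $O(|z|^{1/3})$ at infinity. It would then be constant, which is impossible. So for some $K$ and all small $\lambda$, there is a zero with $|j|<K\lambda^{-1/2}$. $\square$
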